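# Sharp bounds for the Rota–Baxter index of unital algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Rota–Baxter operator on a unital, not necessarily associative, algebra of degree $n$ has minimal polynomial of degree at most $2n-1$, unless the weight is zero and the characteristic is a prime $p\le n$. Both the bound and the exception are optimal. We then compute the Rota–Baxter index of $M_n(F)$ over every field and, in characteristic zero, that of direct sums of matrix algebras, Grassmann algebras and the split Albert algebra. This proves one conjecture of Gubarev, disproves and corrects another, and solves his problem on Grassmann algebras.

## 1. Introduction

Algebras are over a field $F$ and need not be associative. A linear map $R:A\to A$ is a *Rota–Baxter (RB) operator of weight* $\lambda$ if
$$R(x)R(y)=R\big(R(x)y+xR(y)+\lambda xy\big).$$
The *index* $\mathrm{rb}_\lambda(A)$ is the least $d$ such that every such $R$ satisfies $R^i(R+\lambda)^{d-i}=0$ for some $0\le i\le d$. Rescaling reduces every nonzero weight to $\lambda=1$.

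### Previous results

Gubarev [G1] proved that, in characteristic zero, RB operators of weight zero on unital algebraic associative, alternative or Jordan algebras are nilpotent, and that $\mathrm{rb}_0(M_n(F))=2n-1$. The strongest general results known to us are in his later paper [G2]:

* In characteristic zero, $\mathrm{rb}_\lambda(A)\le 2n$ for every unital algebraic algebra of degree at most $n$.
* In characteristic zero, $\mathrm{rb}_\lambda(M_n(F))=2n-1$ for all $\lambda$. The extremal operators are classified in [G3].
* In positive characteristic, every finite-dimensional unital algebra has finite index.

For $A=\bigoplus_i M_{n_i}(F)$ in characteristic zero, the table in the introduction of [G2] records the conjectures
$$\mathrm{rb}_0(A)=2\max n_i-1,\qquad \mathrm{rb}_1(A)=\sum n_i+\max n_i-1. \tag{1}$$
The first is the split case of a conjecture in [G1, §5.4]: the weight zero index of a semisimple associative algebra is the largest index of its simple summands.

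For the Grassmann algebra, [G1, §5.3] gives $\mathrm{rb}_0(\mathrm{Gr}_n)\le 2\lfloor (n+1)/2\rfloor+2$ and asks for the exact value when $n>3$. For the Jordan algebra $M_n(F)^{(+)}$ and the split Albert algebra, the bounds of [G1, G2] give $\mathrm{rb}_0\in\{2n-1,2n\}$ and $\mathrm{rb}_0\in\{5,6\}$, respectively.

### New results

Put $x^0=1$ and $x^{j+1}=x\cdot x^j$. A unital algebra $A$, of any dimension, has *degree at most $n$* if $1,x,\dots,x^n$ are linearly dependent for all $x\in A\otimes_F\bar F$. For infinite $F$ it suffices to check $x\in A$, since the condition is the polynomial identity $1\wedge x\wedge\dots\wedge x^n=0$.

**Theorem 1.** *Let $A$ be a unital algebra of degree at most $n$. If $\lambda=0$, assume that $\operatorname{char}F$ is zero or greater than $n$. Then $\mathrm{rb}_\lambda(A)\le 2n-1$.*

In the excluded case there is no bound in terms of $n$ (see §7). Matrix algebras nevertheless obey the same bound.

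**Theorem 2.** *For every field $F$ and every $\lambda\in F$, $\mathrm{rb}_\lambda(M_n(F))=2n-1$.*

**Theorem 3.** *Let $A=\bigoplus_i M_{n_i}(\Delta_i)$, where the $\Delta_i$ are finite-dimensional associative division algebras, and let $n=\max n_i$. If $\operatorname{char}F$ is zero or greater than $n$, then $\mathrm{rb}_0(A)=2n-1$.*

**Theorem 4.** *For every field $F$ and every $\lambda\ne0$,*
$$\mathrm{rb}_\lambda\Big(\bigoplus_i M_{n_i}(F)\Big)=\sum_i n_i+\kappa,\qquad 
\kappa=\max_{t\ge1}\ \sum_i\ \max_{0\le c\le n_i/t}\min(ct,\;n_i-c),$$
*where $t$ and $c$ range over integers.*

Theorem 3 proves the conjecture of [G1]. Theorem 4 disproves the second conjecture in (1). For $k$ copies of $M_n(F)$ it gives $k(2n-1)$ instead of $kn+n-1$. For example, $\mathrm{rb}_1(M_2(F)\oplus M_2(F))=6$.

**Theorem 5.** *If $\operatorname{char}F=0$ and $n\ge2$, then $\mathrm{rb}_0(\mathrm{Gr}_n)=n$.*

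**Corollary 6.** *Let $\operatorname{char}F=0$, and let $C$ be a split composition algebra of dimension $2$, $4$ or $8$, with $n=3$ in the last case. The Jordan algebra $H_n(C)$ of Hermitian matrices has index $2n-1$ in every weight. In particular, $M_n(F)^{(+)}$ has index $2n-1$ and the split Albert algebra has index $5$.*

We do not settle the remaining open entry of the table in [G2], the weight zero index of the upper triangular matrices.

## 2. Preliminaries

Let $R$ be an RB operator on a unital algebra $A$. Throughout, put
$$a=R(1),\qquad s_j=R^j(1),\qquad S=\operatorname{span}\{s_j:j\ge0\},\qquad u(t)=\sum_{j\ge0}s_jt^j .$$
The first assertion of the next lemma is a known product formula [G2, Lemma 6] in generating function form.

**Lemma 7.** *We have*
$$u(t)u(t')=u(t+t'+\lambda tt'), \tag{2}$$
*so $S$ is a commutative associative subalgebra. Suppose that $m=\dim S$ is finite.*

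*(a) If $\lambda=0$, then $s_0,\dots,s_{m-1}$ is a basis of $S$ and $s_m=0$.*

*(b) If $\lambda=1$, then $u(t)=\sum_{i\in\mathbb Z}e_i(1+t)^i$, where the $e_i$ are orthogonal idempotents with sum $1$. The nonzero $e_i$ form a basis of $S$.*

*Proof.* We have $u(t)=1+tR(u(t))$. By the RB identity, $w=u(t)u(t')$ satisfies $w=1+(t+t'+\lambda tt')R(w)$. This equation has a unique power series solution, which proves (2). The law $t+t'+\lambda tt'$ is commutative and associative, hence so is $S$.

If $\dim S<\infty$, then $u(t)=(1-tR|_S)^{-1}(1)$ is a rational function. Any $t_0\in\bar F$ with $1+\lambda t_0\ne0$ can be written as $t_1+t_2+\lambda t_1t_2$, where $t_1,t_2$ are not poles of $u$. By (2), $t_0$ is not a pole either.

For $\lambda=0$, therefore, $u$ is a polynomial, which gives (a). For $\lambda=1$ it is a Laurent polynomial in $1+t$, and comparing coefficients in (2) gives (b). ∎

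In weight zero, (2) says that $s_is_j=\binom{i+j}{i}s_{i+j}$. In particular $a^j=j!\,s_j$.

**Lemma 8.** *For every $m\ge1$, $\operatorname{Im}R^m$ is a subalgebra. If $\lambda=0$, then*
$$R^m(x)R^m(y)\equiv R^m\big(R^m(x)y+xR^m(y)\big)\pmod{\operatorname{Im}R^{m+1}}.$$

*Proof.* On bilinear maps $A\times A\to A$, let $U,V,Z$ be the commuting operators that apply $R$ to the first argument, the second argument and the value. The product $\mu$ satisfies $UV\mu=Z(U+V+\lambda)\mu$. Hence $(UV)^m\mu=Z^m(U+V+\lambda)^m\mu$, which gives the first claim. If $\lambda=0$, each mixed term of $(U+V)^m\mu$ contains $UV\mu$ and so yields another factor $Z$. ∎

For lower bounds we use two standard extension rules [G1, §§4.1, 5.1]. Both follow directly from the RB identity.

* **(E1)** If $A$ is $\mathbb Z$-graded, an RB operator on its degree zero part extends to $A$, as $0$ in negative degrees and $-\lambda$ in positive degrees.
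* **(E2)** If $A=B\oplus C$, where $B$ is a subalgebra and $BC+CB\subseteq C$, a weight zero RB operator on $B$ extends by zero on $C$.

We also use the following RB operators on $M_n(F)$, of weights $0$ and $1$ ([OP, G1, G2]; the formulas are as in [G3]):
$$B_0(e_{ij})=\begin{cases}\sum_{r\ge0}e_{i+r,j+r+1},&i\le j,\\ -\sum_{r\ge1}e_{i-r,j-r+1},&i>j,\end{cases}\qquad
B_1(e_{ij})=\begin{cases}\sum_{r\ge1}e_{i+r,j+r},&i\ge j,\\ -\sum_{r\ge0}e_{i-r,j-r},&i<j.\end{cases}$$
Matrix units with an index out of range are zero. The coefficients are integers, so the RB identities over $\mathbb Q$ imply those over every field.

We have $B_0^{2n-2}(e_{n1})=(-1)^{n-1}e_{1n}$. Also, $B_1$ is nilpotent of index $n$ on the diagonal, and $B_1+1$ is nilpotent of index $n-1$ on the first superdiagonal. Hence, over every field,
$$\mathrm{rb}_\lambda(M_n(F))\ge 2n-1. \tag{3}$$

## 3. Theorem 1 in weight zero

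Call a sequence of operators $K_0,\dots,K_m$ on an $R$-invariant space a *ladder* if
$$K_0=\mathrm{id},\qquad K_jR-RK_j=RK_{j-1}R\quad(1\le j\le m).$$
For an operator $\Phi$ put $X\Phi=R\Phi$ and $Y\Phi=\Phi R$. Then $X$ and $Y$ commute.

**Lemma 9.** *A ladder satisfies $(Y-X)^jK_j=R^{2j}$. If $K_m=0$ with $m\geq1$, then*
$$R^{2m}=0,\qquad R^{2m-1}=K_{m-1}R^m=(-1)^{m-1}R^mK_{m-1}.$$

*Proof.* Iterating $(Y-X)K_j=XYK_{j-1}$ gives the first claim. If $K_m=0$, then $R^{2m}=0$ and $XYK_{m-1}=0$. So all mixed terms vanish in
$$R^{2m-1}=Y(Y-X)^{m-1}K_{m-1}=X(Y-X)^{m-1}K_{m-1}.\qquad∎$$

Let $\lambda=0$. Putting $x=s_{j-1}$ in the RB identity shows that the left multiplications by the $s_j$ form a ladder. So do the right multiplications.

The main tool is a third ladder. Let $D_j(y)$ be the coefficient of $\varepsilon$ in $(a+\varepsilon y)^j$. Write $\ell$ for left multiplication by $a$, and $\rho_j$ for right multiplication by $a^j$. Then $D_0=0$ and $D_{j+1}=\ell D_j+\rho_j$.

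**Lemma 10.** *For $j\ge0$ we have $[D_{j+1},R]=(j+1)RD_jR$. Thus the operators $D_{j+1}/(j+1)!$ form a ladder, as long as the denominators are invertible.*

*Proof.* The case $j=0$ is clear. The first two ladders give $[\ell,R]=R^2$ and $[\rho_j,R]=jR\rho_{j-1}R$. By induction,
$$\begin{aligned}[\ell D_j,R]&=j\ell RD_{j-1}R+R^2D_j\\&=jR\ell D_{j-1}R+R\,(jRD_{j-1}R+RD_j)\\&=jR\ell D_{j-1}R+RD_jR.\end{aligned}$$
Adding $[\rho_j,R]$ gives the claim. ∎

**Proof of Theorem 1 for $\lambda=0$.** We may assume $F=\bar F$.

The element $a$ is nilpotent. In characteristic zero this follows from Lemma 7(a), because $S=F[a]$ is finite-dimensional. In characteristic $p$ it follows from $a^p=p!\,s_p=0$. The degree condition then gives $a^n=0$, so $s_n=0$.

If $s_{n-1}=0$, then $R^{2n-2}=0$ by Lemma 9. We may therefore assume that $s_0,\dots,s_{n-1}$ is a basis of $S$.

Put $D=D_n$. Substitute $x=a+\varepsilon y$ in $1\wedge x\wedge\dots\wedge x^n=0$ and take the coefficient of $\varepsilon$. Since $a^n=0$, we get
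$$1\wedge a\wedge\dots\wedge a^{n-1}\wedge D(y)=0.$$
Hence $D(y)=\sum_{k=0}^{n-1}f_k(y)s_k$ for some linear functionals $f_k$.

Since $D_{n+1}=\ell D$, Lemma 10 gives
$$\ell DR-R\ell D=(n+1)RDR.$$
We have $\ell s_k=(k+1)s_{k+1}$ and $Rs_k=s_{k+1}$. Comparing coefficients of $s_{k+1}$ gives
$$(k-n)\,f_kR=k\,f_{k-1}\qquad(0\le k\le n-2),$$
where the right side is zero for $k=0$. The scalars $k-n$ are invertible, so $f_kR^{k+1}=0$ for $k\le n-2$. Consequently, for $1\le i\le n$,
$$R^iDR^{n-i}(y)=\sum_{k=0}^{n-1-i}f_k(R^{n-i}y)\,s_{k+i}=0.$$
By Lemmas 9 and 10, $n!\,R^{2n-1}=X(Y-X)^{n-1}D$ is a linear combination of these operators. Hence $R^{2n-1}=0$. ∎

## 4. Theorem 1 in nonzero weight

Let $\lambda=1$. In characteristic zero, the decomposition and the maps $\theta_\pm$ below appear in [G2, G3]; the $\theta_\pm$ are the Cayley transforms familiar from the theory of classical $r$-matrices. We need a version valid in every characteristic.

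**Lemma 11.** *Suppose $m=\dim S<\infty$, and let the $e_i$ be as in Lemma 7(b). Then $A=A^+\oplus A^-$, where $A^+=\ker R^m$ and $A^-=\ker(1+R)^m$ are subalgebras stable under left and right multiplication by $S$. The maps*
$$\theta_+=R(1+R)^{-1}\ \text{ on }A^+,\qquad \theta_-=(1+R)R^{-1}\ \text{ on }A^-$$
*are multiplicative and satisfy*
$$\theta_\pm(e_ix)=e_{i\pm1}\theta_\pm(x),\qquad \theta_\pm(xe_i)=\theta_\pm(x)e_{i\pm1}. \tag{4}$$

*Proof.* Let $L$ and $L_i$ be left multiplication by $u(t)$ and $e_i$. The RB identity with $x=tu(t)$ gives $LR=(1+t)RL+tRLR$. Equivalently, $(1+R)LR=(1+t)RL(1+R)$. Comparing powers of $1+t$ and iterating, we obtain
$$(1+R)^kL_iR^k=R^kL_{i-k}(1+R)^k\qquad(k\ge0). \tag{5}$$
Among any $m+1$ consecutive $L_i$, one is zero. Hence
$$(1+R)^mL_iR^m=0=R^mL_i(1+R)^m\quad\text{for all }i.$$
Summing over $i$ gives $R^m(1+R)^m=0$. So $A=A^+\oplus A^-$, with $A^+=\operatorname{Im}(1+R)^m$ and $A^-=\operatorname{Im}R^m$, and each $L_i$ preserves both summands. The case $k=1$ of (5) gives the first half of (4). Right multiplications are treated in the same way.

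Lemma 8, applied to $R$ and to the RB operator $-1-R$, shows that $A^\pm$ are subalgebras. Being $R$-invariant, they are closed under $x*y=R(x)y+xR(y)+xy$. Both $R$ and $1+R$ are homomorphisms $(A,*)\to A$, so $\theta_\pm$ are multiplicative. ∎

Let $\nu_\pm\le m$ be the nilpotency index of $\theta_\pm$, with $\nu_\pm=0$ if $A^\pm=0$. The minimal polynomial of $R$ is $T^{\nu_+}(T+1)^{\nu_-}$.

**Proof of Theorem 1 for $\lambda=1$.** Assume $F=\bar F$. We first show that $\dim S\le n$.

In characteristic zero, (2) gives $as_j=(j+1)s_{j+1}+js_j$, so $S=F[a]$. In characteristic $p$, (2) gives $u(t)^p=u(t^p)$, so $s_j^p=s_j$. Any finitely many $s_j$ therefore generate a unital subalgebra isomorphic to some $F^k$. This algebra is generated by one element, so $k\le n$. In both cases $m=\dim S\le n$.

It remains to exclude $\nu_+=\nu_-=m=n$. We show that $\nu_+=n$ forces $S\subseteq A^+$. Symmetrically, $\nu_-=n$ forces $S\subseteq A^-$, and the two inclusions are incompatible.

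Suppose $\Theta=\theta_+^{n-1}\ne0$. If $\Theta(e_iy)$ or $\Theta(ye_i)$ is nonzero for some $y\in A^+$, then $e_i,\dots,e_{i+n-1}$ are all nonzero by (4). So $i$ is the least index $i_0$ of a nonzero idempotent. Writing $\chi(s)$ for the coefficient of $e_{i_0}$ in $s\in S$, we get
$$\Theta(sy)=\Theta(ys)=\chi(s)\Theta(y)\qquad(s\in S,\ y\in A^+). \tag{6}$$

Choose $b\in S\cong F^n$ with distinct coordinates. Its minimal polynomial $f$ has $n$ simple roots. Choose $y\in A^+$ with $\Theta(y)\ne0$, and let $z$ be the coefficient of $\varepsilon$ in $f(b+\varepsilon y)$. Then $z\in A^+$, and (6) gives
$$\Theta(z)=f'(\chi(b))\,\Theta(y)\ne0.$$
Differentiating the identity $1\wedge x\wedge\dots\wedge x^{n-1}\wedge f(x)=0$ at $b$, as in §3, shows that $z\in S$. Since $R^{n-1}z\ne0=R^nz$, the vectors $z,Rz,\dots,R^{n-1}z$ form a basis of $S$. Thus $S\subseteq A^+$. ∎

**Proof of Corollary 6.** The algebra $H_n(C)$ has a generic minimum polynomial of degree $n$ [J, Ch. VI]. So Theorem 1 gives the upper bound.

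The algebra $C$ has a $\mathbb Z$-grading, preserved by conjugation, whose degree zero part is $F\times F$. For $C=M_2(F)$, put $\deg e_{ij}=j-i$. For Zorn's vector matrices, give the three upper coordinates the degrees $1,1,-2$, and the lower ones the opposite degrees. The induced grading of $H_n(C)$ has degree zero part $H_n(F\times F)\cong M_n(F)^{(+)}$. An RB operator on $M_n(F)$ is also one on $M_n(F)^{(+)}$, so (3) and (E1) give the lower bound. ∎

## 5. Proof of Theorem 4

Let $A=\bigoplus_iM_{n_i}(F)$, $N=\sum n_i$ and $\lambda=1$.

A *packing* is a nonempty list of positive integers, called *pieces*, any two of which differ by at most one. Each piece is assigned to an index $i$, and the pieces assigned to $i$ must have sum at most $n_i$. The *value* of a packing is the sum of its pieces minus their number.

One can assign $c$ pieces of sizes $t$ or $t+1$ to $i$ exactly when $ct\le n_i$. Their largest possible contribution is then $\min(ct,n_i-c)$. Hence $\kappa$ is the largest value of a packing.

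### Upper bound

Use the notation of Lemma 11. The rank of an idempotent means the sum of the ranks of its components, so $\sum_j\operatorname{rk}e_j=N$.

If $\nu_+$ or $\nu_-$ is zero, then $\nu_++\nu_-\le m\le N$. Otherwise choose $x^\pm\in A^\pm$ with $\theta_\pm^{\nu_\pm-1}(x^\pm)\ne0$, each lying in a single Peirce space $e_jAe_{j'}$.

Suppose first that both Peirce spaces are diagonal. By (4), $e_jA^\pm e_j\ne0$ for at least $\nu_\pm$ indices $j$. An index that occurs for both signs has $\dim e_jAe_j\ge2$, so $\operatorname{rk}e_j\ge2$. Hence $\nu_++\nu_-\le N$.

Now suppose that one of the two elements, call it $x$, is off-diagonal. Write $\theta$ and $\nu$ for the corresponding map and index. After reversing and shifting the numbering of the $e_j$, and passing to the opposite algebra if necessary, we have
$$0\ne x_j:=\theta^j(x)\in e_jAe_{j+d}\qquad(0\le j<\nu)$$
for some $d\ge1$.

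Let $h$ be the largest integer in $[1,\nu]$ with $\operatorname{rk}e_{h-1}=1$, and put $h=0$ if there is none. The idempotents $e_h,\dots,e_{\nu-1}$ have rank at least two, so $\nu-h\le N-m$. The other nilpotency index is at most $m$. Therefore
$$\nu_++\nu_-\le N+h,$$
and it suffices to prove $h\le\kappa$. We may assume $h\ge1$.

We claim that
$$x_jx_{j+d}\cdots x_{j+ld}\ne0\qquad\text{whenever } j,l\ge0,\ \ j+ld\le h-1. \tag{7}$$
Use induction on $l$, the case $l=0$ being clear. Since $\theta$ is multiplicative, a power of $\theta$ sends this product to $wx_{h-1}$, where $w\in Ae_{h-1}$ is nonzero by induction. As $e_{h-1}$ has rank one, the product of nonzero elements of $Ae_{h-1}$ and $e_{h-1}A$ is nonzero. This proves (7).

For $0\le j<\min(d,h)$, let $l_j$ be the number of integers in $[0,h-1]$ congruent to $j$ modulo $d$. The $l_j$ differ by at most one and have sum $h$. By (7), the product $x_jx_{j+d}\cdots x_{j+(l_j-1)d}$ has a nonzero component in some summand $M_{n_i}(F)$. So do the $l_j+1$ idempotents $e_j,e_{j+d},\dots,e_{j+l_jd}$. Assign the piece $l_j+1$ to this $i$.

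Different $j$ use disjoint sets of idempotents, and an orthogonal family of nonzero idempotents in $M_{n_i}(F)$ has at most $n_i$ members. So this is a packing of value $h$, and $h\le\kappa$.

### Lower bound

Take a packing of value $\kappa=M-d$, with $d$ pieces of sum $M$. In $M_N(F)$ put
$$P=\operatorname{span}\{e_{ij}: i\equiv j\ (\mathrm{mod}\ d),\text{ and }(i\ge j\text{ or }j\le M)\},$$
$$J=\operatorname{span}\{e_{ij}\in P: i>j,\ i>M\}.$$
The space $P$ is the intersection of two subalgebras: the one defined by the congruence, and the block lower triangular algebra with blocks $(M,1,\dots,1)$. The space $J$ is an ideal of $P$. The formula for $B_1$ shows that both are $B_1$-invariant, so $B_1$ induces an RB operator $R$ on $P/J$.

On the diagonal, $R$ is nilpotent of index $N$. On $\operatorname{span}\{e_{j,j+d}:1\le j\le M-d\}$, the operator $R+1$ is nilpotent of index $M-d$. Thus $T^N(T+1)^\kappa$ divides the minimal polynomial of $R$.

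The algebra $P/J$ is the direct sum of $F^{N-M}$ and $d$ matrix algebras. Their orders are the sizes of the residue classes modulo $d$ in $\{1,\dots,M\}$. These sizes differ by at most one and have sum $M$, so they are the given pieces. Hence $P/J$ is isomorphic to a full block diagonal subalgebra of $A$. Such a subalgebra is the degree zero part of a $\mathbb Z$-grading of $A$, and (E1) completes the proof. ∎

## 6. Proof of Theorem 3

The following criterion holds in every characteristic.

**Proposition 12.** *Let $R$ have weight zero on a finite-dimensional algebra $A=\bigoplus_iM_{n_i}(\Delta_i)$, and let $m=\dim S$. If each component of $b=s_{m-1}$ has rank at most one over its division algebra $\Delta_i$, then $R^{2m-1}=0$.*

*Proof.* We show that $\Phi=R^{2m-1}$ induces an RB operator on a direct sum of division algebras. Put $Q=R^m$. Lemma 9, applied to the left and right multiplication ladders, gives $R^{2m}=0$ and
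$$\Phi(y)=bQ(y)=Q(y)b=(-1)^{m-1}Q(by)=(-1)^{m-1}Q(yb). \tag{8}$$
In particular $b\cdot\operatorname{Im}R^{m+1}=0$. So Lemma 8 gives
$$bQ(x)Q(y)=\Phi\big(Q(x)y+xQ(y)\big). \tag{9}$$

Choose $c\in A$ with $bcb=b$. Give $E=bAb$ the well-defined product
$$(bxb)\circ(byb)=bxbyb.$$
This is Meyberg's local algebra at $b$. Right multiplication by $c$ is an isomorphism from $E$ to $eAe$, where $e=bc$. The idempotent $e$ has rank at most one in each component, so $E$ is a direct sum of division algebras.

By (8), $\Phi(y)\in bA\cap Ab=bAb$. If $byb=0$, write $y=(y-cby)+cby$. The first summand is killed by $b$ on the left and the second by $b$ on the right, so $\Phi(y)=0$ by (8). Hence $P(byb)=\Phi(y)$ defines a linear map $P:E\to E$.

Write $\bar x=bxb$. Since $Q(x)$ and $Q(y)$ commute with $b$,
$$P(\bar x)\circ P(\bar y)=bQ(x)Q(y),\qquad P(\bar x)\circ\bar y=\overline{Q(x)y},\qquad \bar x\circ P(\bar y)=\overline{xQ(y)}.$$
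So (9) says that $P$ is a weight zero RB operator on $E$.

Suppose $P\ne0$. Then $\operatorname{Im}P$ is a finite-dimensional subalgebra that is not nil. It therefore contains an idempotent $g=P(x)\ne0$, which is necessarily central in $E$. The RB identity for $(x,x)$ gives $g=2P(g\circ x)$. Twice the RB identity for $(x,g\circ x)$ then gives $g=g+P(g\circ x)$. Thus $P(g\circ x)=0$ and $g=0$, a contradiction. Hence $\Phi=0$. ∎

**Proof of Theorem 3.** By Lemma 7(a), $a$ is nilpotent. The ranks of the powers of a nilpotent matrix over a division algebra strictly decrease until they reach zero. So $a^n=0$, and each component of $a^{n-1}$ has rank at most one. Since $s_j=a^j/j!$ for $j\le n$, we get $m\le n$.

If $m<n$, then $R^{2n-2}=0$ by Lemma 9. If $m=n$, then $R^{2n-1}=0$ by Proposition 12.

For the lower bound, take $B_0\otimes\mathrm{id}$ on a summand $M_n(F)\otimes\Delta_i$, and zero on the other summands. ∎

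## 7. Positive characteristic and Theorem 2

Let $\operatorname{char}F=p>0$. Let $G_r$ be the divided power algebra with basis $\gamma_0,\dots,\gamma_{p^r-1}$ and product $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$, where $\gamma_k=0$ for $k\ge p^r$. By Lucas' theorem,
$$G_{r+1}=G_r[x]/(x^p),\qquad \gamma_{jp^r+k}=x^j\gamma_k/j!\quad(0\le j<p,\ 0\le k<p^r). \tag{10}$$
Thus $G_r$ is a local self-injective algebra with one-dimensional socle. Let $I_m$ be the ideal spanned by the $\gamma_k$ with $k\ge m$.

The algebra $G_r$ has degree at most $p$, since all $p$-th powers are scalars. Yet $\gamma_k\mapsto\gamma_{k+1}$ is a weight zero RB operator of nilpotency index $p^r$. So the restriction in Theorem 1 is necessary.

For matrix algebras we use the following lemma.

**Lemma 13.** *Let $1\le m\le p^r$, and let $V$ be a finite-dimensional $G_r$-module with $\operatorname{Ann}V\subseteq I_m$. Then $\dim V\ge m$. If equality holds, then $V$ or its dual $V^*$ is cyclic, and hence isomorphic to $G_r/I_m$.*

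*Proof.* We use induction on $r$. The case $r=0$ is trivial.

Let $V$ be a $G_{r+1}$-module. Put $G=G_r$, with maximal ideal $\mathfrak m$ and socle $F\sigma$. Write $m=cp^r+m'$ with $0\le c<p$ and $1\le m'\le p^r$, and put $I=I_{m'}\subset G$. By (10), for $g_i\in G$,
$$(g_0+\dots+g_cx^c)V=0\quad\Longrightarrow\quad g_0=\dots=g_{c-1}=0,\ \ g_c\in I. \tag{11}$$
If $c=0$, apply induction to $V$ as a $G$-module. Now let $c\ge1$.

*The inequality.* By (11) there is $v\in V$ with $\sigma x^{c-1}v\ne0$. As $x$ is nilpotent, the vectors $\sigma x^iv$ with $0\le i<c$ are linearly independent. So $P=\sum_{i<c}Gx^iv$ is $G$-free of rank $c$.

By self-injectivity there is a $G$-linear map $\varphi:V\to G$ with $\varphi(x^iv)=\delta_{i,c-1}$ for $i<c$. The matrix $(\varphi(x^{i+j}v))_{0\le i,j<c}$ is anti-triangular with ones on the antidiagonal, so it is invertible. Therefore
$$V=P\oplus W,\qquad W=\bigcap_{i<c}\ker(\varphi x^i).$$
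In particular, there is a monic $q\in G[T]$ of degree $c$ with $w_0:=q(x)v\in W$. Put $y=q(x)$.

If $s\in G$ kills $W$, then $sy$ kills $W$ and $v$, hence all of $V$. By (11), $s\in I$. Induction gives $\dim W\ge m'$, so $\dim V\ge m$.

*The case of equality.* Here $\dim W=m'$, so $W$ or $W^*$ is isomorphic to $G/I$. The construction above also applies to $V^*$, and by Krull–Schmidt it gives a complement isomorphic to $W^*$. Replacing $V$ by $V^*$ if necessary, we may assume $W\cong G/I$.

If $w_0$ generates $W$, then $v$ generates $V$ and we are done. So assume $w_0\in\mathfrak mW$.

Then $P+\mathfrak mW$ is $x$-invariant. On $(P+\mathfrak mW)/\mathfrak mV$, the nilpotent operator $x$ has characteristic polynomial $q\bmod\mathfrak m$. Hence $q\equiv T^c\pmod{\mathfrak m}$. Both $x$ and $\mathfrak m$ kill the one-dimensional space $V/(P+\mathfrak mW)$, so
$$yV\subseteq P+\mathfrak mW. \tag{12}$$

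We claim that $\psi=\varphi y|_W=\varphi x^c|_W$ is injective. Otherwise its kernel meets the socle of $W\cong G/I$ nontrivially. This gives $s\in G\setminus I$ with $s\mathfrak mW=0$ and $s\psi=0$.

The map $\varphi y$ vanishes on $P$, because $\varphi(yx^iv)=\varphi(x^iw_0)=0$ for $i<c$. Hence $\varphi sy=0$ on $V$. Since $sy$ commutes with $x$, it follows that $syV\subseteq W$. But (12) gives $syV\subseteq P$. So $syV=0$, contradicting (11).

Thus $\psi$ is injective, which means that $\bigcap_{i\le c}\ker(\varphi x^i)=0$. Choose a linear functional $\tau$ on $G$ with $\tau(\sigma)\ne0$. Its kernel contains no nonzero ideal. Therefore the submodule of $V^*$ generated by $\tau\varphi$ annihilates no nonzero vector of $V$, and $V^*$ is cyclic. ∎

**Proof of Theorem 2.** By Theorem 1 and (3), only the upper bound for $\lambda=0$ in characteristic $p$ remains.

Let $m=\dim S$. By Lemma 7(a), $S\cong G_r/I_m$ for large $r$, and $S$ acts faithfully on $V=F^n$. Lemma 13 gives $m\le n$.

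If $m<n$, then $R^{2n-2}=0$ by Lemma 9. If $m=n$, then $V$ or $V^*$ is the regular $S$-module. Since $s_{n-1}S=Fs_{n-1}$, the matrix $s_{n-1}$ has rank one. Proposition 12 gives $R^{2n-1}=0$. ∎

## 8. Proof of Theorem 5

Let $\mathfrak n$ be the augmentation ideal of $\mathrm{Gr}_n$, let $\mathfrak n^n=F\tau$, and put $k=\lfloor n/2\rfloor\ge1$.

### Upper bound

We first recall two facts from [G1, §5.3], with their proofs.

First, $\operatorname{Im}R\subseteq\mathfrak n$. Otherwise the subalgebra $\operatorname{Im}R$ contains an invertible element, and hence contains $1$. But $1=R(x)$ implies $1=R(x)^2=2R(x)=2$.

Second, $R(\tau)=0$. If $w=R(\tau)\ne0$, choose $x$ with $wx=\tau$. Then $wR(x)=R(wx+\tau R(x))=w$. This is impossible, since $R(x)$ is nilpotent.

Now write $a=\omega+\eta$, with $\omega\in\mathfrak n^2$ even and $\eta$ odd. For $j\ge1$,
$$a^j=\omega^j+j\omega^{j-1}\eta\in\mathfrak n^{2j-1}.$$
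In particular $R^n(1)=a^n/n!=0$, since $n\ge2$.

The ladder $K_j=D_{j+1}/(j+1)!$ of Lemma 10 is given by
$$K_j(y)=a^jy/j!\quad(y\text{ even}),\qquad K_j(y)=\omega^jy/j!\quad(y\text{ odd}).$$
Hence $K_j(\mathfrak n)\subseteq\mathfrak n^{2j+1}$. Apply Lemma 9 on the invariant subspace $\mathfrak n$.

* If $n=2k$, then $K_k=0$ on $\mathfrak n$, so $R^n(\mathfrak n)=0$.
* If $n=2k+1$, then $K_{k+1}=0$ on $\mathfrak n$, so $R^n(\mathfrak n)=R^{k+1}K_k(\mathfrak n)\subseteq R^{k+1}(F\tau)=0$.

Thus $R^n=0$.

### Lower bound

Name the generators $e,f,\xi_1,\dots,\xi_{2k-2}$, together with $\zeta$ if $n$ is odd. Put
$$w=\xi_1\xi_2+\dots+\xi_{2k-3}\xi_{2k-2},$$
so that $w^{k-1}\ne0=w^k$. (For $k=1$, $w=0$ and $w^0=1$.) Let $E$ be the unital subalgebra generated by $e$, and also by $\zeta$ if $n$ is odd. Let $B$ be the subalgebra generated by $E$, $f$ and $w$.

The algebra $F[w]$ is self-injective, so it has an $F[w]$-module complement in the even part of the Grassmann algebra on the $\xi_i$. Adding the odd part gives a parity-graded complement $C'$. Then $C=(E+Ef)C'$ is a $B$-bimodule complement to $B$ in $\mathrm{Gr}_n$. By (E2), it suffices to construct the operator on $B$.

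*Step 1: an auxiliary operator.* Let $H=F[z,f]/(f^2,fz^k)$, with $z$ even and $f$ odd. Define
$$P(z^j)=\frac{z^{j+1}}{j+1},\qquad P(fz^j)=\frac{fz^{j+1}}{j+1-k}\quad(j\le k-2),\qquad P(fz^{k-1})=0.$$
This is a weight zero RB operator. Indeed, for each pair of basis monomials, either both sides of the RB identity vanish, or it reduces to $\frac1{\alpha\beta}=\big(\frac1\alpha+\frac1\beta\big)\frac1{\alpha+\beta}$ with nonzero denominators.

Since $P$ preserves parity, $\mathrm{id}\otimes P$ is an RB operator on the graded tensor product $E\otimes H$. It commutes with left and right multiplication by $E$.

The substitution $z\mapsto w+ef$ maps $E\otimes H$ onto $B$ and kills $g=z^k-k\,efz^{k-1}$. Since $fg=0$ and $zg=z^{k+1}$, the ideal $(g)$ is spanned over $E$ by $g$ and the $z^j$ with $j>k$. Counting dimensions gives $B\cong(E\otimes H)/(g)$, with $E$-basis $z^j,fz^j$ for $0\le j<k$.

The ideal $(g)$ is invariant, because $(\mathrm{id}\otimes P)(g)=z^{k+1}/(k+1)$. We obtain an RB operator on $B$, again denoted by $P$.

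*Step 2: a rank one perturbation.* Let $\phi:B\to F$ take the constant term of the $E$-coefficient of $fz^{k-1}$. It vanishes on the $P$-invariant ideal generated by the Grassmann generators of $E$. Moreover,
$$\phi\big(P(x)y+xP(y)\big)=0\qquad(x,y\in B). \tag{13}$$
Indeed, the only basis pairs that can contribute are $\{x,y\}=\{z^i,fz^j\}$ with $i+j=k-2$. They give $\frac1{i+1}+\frac1{j+1-k}=0$.

Put $v=e$ if $n$ is even and $v=\zeta$ if $n$ is odd. Define
$$R(x)=P(x)+\phi(x)v.$$
By (13), $\phi$ vanishes on
$$R(x)y+xR(y)=P(x)y+xP(y)+\phi(x)vy+\phi(y)xv.$$
So $R$ maps this element to
$$P(x)P(y)+\phi(x)vP(y)+\phi(y)P(x)v.$$
This equals $R(x)R(y)$, because $v^2=0$. Hence $R$ is an RB operator.

Finally, $R^k(f)$ is a nonzero multiple of $v$, and $R^j(v)=vz^j/j!$ for $j\le k$. If $n=2k$, then $vz^{k-1}=ew^{k-1}\ne0$. If $n=2k+1$, then $vz^k=k\,\zeta efw^{k-1}\ne0$. In both cases $R^{n-1}(f)\ne0$. ∎
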